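# Maximum number of stationary localized states due to a nonlinear impurity in a cluster of linear impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary localized (SL) states due to one cubic nonlinear impurity and any number of linear impurities are counted rigorously in the one-dimensional chain and in the Cayley tree. If the nonlinear impurity and $m$ linear impurities lie in a connected cluster of $L\ge2$ sites, there are at most $2L+m$ SL energies. The maximum over all impurity strengths is exactly $3L-1$, or $3L$ if the nonlinear site may also carry a linear site energy. This holds for every connectivity, every cluster shape and every position of the nonlinear site. For one linear impurity next to one nonlinear impurity, the maximum is therefore five in both lattices, which corrects the value seven reported for the Cayley tree.

## I. INTRODUCTION

A quasiparticle coupled to fast lattice vibrations, or light in a waveguide array, obeys the discrete nonlinear Schrödinger equation (DNLSE) [1]. When only the site $n=0$ is nonlinear, it reads

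$$
i\frac{dC_n}{dt}=\epsilon_nC_n+\sum_{n'\sim n}C_{n'}+\chi\,\delta_{n,0}|C_0|^2C_0 . \tag{1}
$$

The sum runs over nearest neighbors. The site energies $\epsilon_n$ and the nonlinear parameter $\chi\ne0$ are real. A stationary localized (SL) state is a solution $C_n=\phi_ne^{-iEt}$ with $\sum_n|\phi_n|^2=1$, and states that differ by a constant phase are identified.

The SL states due to a single nonlinear impurity are known from Green's function calculations [2,3]. A cubic impurity binds at most one state in the chain and at most two in the Cayley tree [3]. Pairs of identical nonlinear impurities have been treated in both lattices [3,4], and in the chain at any separation [5]. A linear defect in a fully nonlinear lattice has also been studied [6,7].

In a linear system, $m$ impurities bind at most $m$ states [8]. Gupta and Lee [9] asked what happens when impurities of both kinds are present. For one linear impurity next to one nonlinear impurity, their partly numerical analysis gave a maximum of five states in the chain and seven in the Cayley tree. The same method was then applied to a modified nonlinearity [10]. To our knowledge, the maximum has not been established by proof even for this pair, and no value has been proposed for several linear impurities. For a cluster of $L$ sites in the chain, the problem reduces to a polynomial equation of degree about $6L$, but many of its roots are unphysical.

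Here we determine the maximum for every cluster. Let $m$ be the number of nonzero $\epsilon_n$, and let these sites and the site $0$ lie in a connected cluster of $L\ge2$ sites. Let $n_b$ be the number of bound states of the linear problem ($\chi=0$), counted with multiplicity. We prove that the number $\mathcal N$ of distinct SL energies obeys

$$
\mathcal N\le 2L+n_b\le 2L+m . \tag{2}
$$

We also show that equality is attained in every cluster, both for $m=L-1$ with $\epsilon_0=0$ and for $m=L$. Each energy carries exactly one state, apart from a degenerate case on the tree described in Sec. III.

The proof combines two known tools. One is Hermite's idea of counting real roots by the signature of a quadratic form [11,12]. The other is the planar graph on which a rational function is real, which Eremenko and Gabrielov [13] used to study real critical points.

Section II proves Eq. (2) for the chain, and Sec. III extends it to the Cayley tree. Section IV constructs clusters that attain the bound and compares the results with Ref. [9]. Section V is a summary.

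## II. ONE-DIMENSIONAL CHAIN WITH A CLUSTER OF IMPURITIES

### A. Reduction to a single equation

Consider a chain whose impurities lie among $L\ge2$ consecutive sites. Outside this cluster, $\phi_{n+1}+\phi_{n-1}=E\phi_n$. If $|E|\le2$, a normalizable solution must vanish there. No state has finite support, however: if $w$ were a site farthest from $0$ with $\phi_w\neq0$, the equation at the next site outward would give $\phi_w=0$. Hence

$$
E=z+z^{-1},\qquad z\ \text{real},\quad |z|>1,
$$

and each step away from the cluster multiplies the amplitude by $1/z$.

Two states with the same energy are proportional on $n\ge0$ and on $n\le0$. The two factors clearly agree if $\phi_0\ne0$. They also agree if $\phi_0=0$, because then $\phi_1=-\phi_{-1}\ne0$. In the chain, $\mathcal N$ is thus the number of SL states.

Let $A$ be the real symmetric $L\times L$ matrix of site energies and hoppings in the cluster. Let $B$ be diagonal, with entry $B_n=0$ at the two end sites and $B_n=1$ elsewhere. We define

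$$
M(z)=z+\frac{B}{z}-A,\qquad 0\le B\le1 . \tag{3}
$$

After the two tails are eliminated, the DNLSE and the normalization become equations for the cluster amplitudes $\phi$:

$$
M(z)\phi=\chi|\phi_0|^2\phi_0\,e_0,\qquad \phi^\dagger M'(z)\phi=1-z^{-2}. \tag{4}
$$

Here $e_0$ is the unit vector at site $0$, and $M'=1-B/z^2$.

Let $\hat M$ be $M$ with row and column $0$ deleted. There are a unique rational vector $\psi(z)$ and a unique rational function $f(z)$ such that

$$
M(z)\psi(z)=f(z)e_0,\qquad \psi_0(z)=1 . \tag{5}
$$

The function $f=\det M/\det\hat M$ is the reciprocal of the linear Green's function at site $0$. Evaluating $\psi(w)^T[M(z)-M(w)]\psi(z)$ gives

$$
\frac{f(z)-f(w)}{z-w}=\psi(w)^T\psi(z)-\frac{\psi(w)^TB\psi(z)}{zw}. \tag{6}
$$

In particular, for real $|z|>1$,

$$
f'=\psi^TM'\psi\ge(1-z^{-2})|\psi|^2 . \tag{7}
$$

On this set $\psi$ is therefore regular wherever $f$ is.

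We call an energy *dark* if the linear problem has a bound state at that energy which vanishes at site $0$. An SL state whose energy is not dark has $\phi_0\ne0$. Moreover, $\hat M$ is invertible at that energy. Otherwise there would be a real vector $v\ne0$ with $v_0=0$ and $Mv=\mu e_0$. Then $\mu\phi_0=v^TM\phi=0$, so $\mu=0$ and the energy would be dark.

At an energy that is not dark we thus have $\phi=\phi_0\psi$. Equation (4) becomes $\chi|\phi_0|^2=f$ and $|\phi_0|^2f'=1-z^{-2}$, so that

$$
\Phi(z)\equiv\frac{f(z)f'(z)}{1-z^{-2}}=\chi . \tag{8}
$$

The state at such an energy is unique. Conversely, every real root of Eq. (8) with $|z|>1$ gives an SL state. If $N_f$ is the number of these roots and $n_d$ is the number of dark energies, then

$$
N_f\le\mathcal N\le N_f+n_d . \tag{9}
$$

Let $b$ be the number of real zeros of $f$ with $|z|>1$. Each gives a linear bound state with $\psi_0=1$. These states and the dark ones are linearly independent, so

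$$
b+n_d\le n_b\le m . \tag{10}
$$

The last inequality follows from the min–max principle: the number of levels above (below) the band is at most the number of positive (negative) $\epsilon_n$.

It remains to prove that $N_f\le2L+b$.

### B. Reduction to the generic case

The Loewner matrix of $f$ at distinct real points $x_i$ has off-diagonal entries $[f(x_i)-f(x_j)]/(x_i-x_j)$ and diagonal entries $f'(x_i)$. We use only the following three properties of $f$.

(a) It is a real rational function, and $f=c_1z+O(1)$ at infinity with $c_1>0$.

(b) It satisfies $\operatorname{Im}f>0$ in $\Omega=\{|z|>1,\ \operatorname{Im}z>0\}$.

(c) Its Loewner matrices have at most $L$ positive eigenvalues.

Property (b) follows from Eq. (6) with $w=\bar z$, since $B\le1$. For (c), Eq. (6) with $B\ge0$ expresses the Loewner matrix as a positive semidefinite matrix of rank at most $L$ minus another positive semidefinite matrix. This proves (c) at generic points, and continuity extends it to all points other than poles.

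By (b), the poles of $f$ with $|z|>1$ are real and simple, with negative residues. At all other real points with $|z|>1$ we have $f'>0$. The replacement $f(z)\to-f(-z)$ preserves (a)–(c) and $b$, and reverses the sign of $\chi$. We may therefore take $\chi>0$.

We now make four small changes in succession. None of them lowers $N_f$ or alters $b$.

(i) Suppose that $\Phi-\chi$ changes sign at $t$ roots, touches zero from above at $t_+$ roots, and touches it from below at $t_-$ roots. A small shift of $\chi$ in the appropriate direction gives at least $t+2\max(t_+,t_-)\ge N_f$ roots with a sign change. Such roots survive all sufficiently small changes of $f$.

(ii) Replace $f(z)$ by $f(\rho z)$, with $\rho$ slightly larger than $1$. This preserves (a)–(c) and $b$. Now $f$ has no pole on the unit circle, $f(\pm1)\ne0$ and $f'(\pm1)>0$. Also $\operatorname{Im}f>0$ on the open upper half circle $\gamma$, which corresponds to the band $-2<E<2$.

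(iii) Write the part of the partial fraction expansion with poles inside the unit circle as $P/Q$, in lowest terms. Change $Q$ slightly so that its zeros are simple and nonzero. The degree $g$ of $f$ stays the same. The Loewner matrix at $g$ fixed points is congruent to the Bezout matrix of the numerator and denominator of $f$, and the Bezout matrix of two coprime polynomials is nonsingular [11,12]. This Loewner matrix therefore keeps its signature and still has at most $L$ positive eigenvalues.

(iv) Add a small real constant to $f$ so that all zeros of $\operatorname{Re}f$ on $\gamma$ are simple. This is possible because $\operatorname{Re}f$ has finitely many critical values on the circle. The Loewner matrices are unaffected.

After step (ii), $f'$ is bounded away from zero for real $|z|\ge1$, and $\operatorname{Im}f/\operatorname{Im}z$ is bounded away from zero on $\gamma$. The conditions obtained in that step, and the value of $b$, thus survive steps (iii) and (iv).

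We may now assume that

$$
f(z)=c_1z+c_0-\sum_{j=1}^{g-1}\frac{r_j}{z-p_j}, \tag{11}
$$

with distinct $p_j$ and nonzero $r_j$. Let $k$ be the number of outer poles, $|p_j|>1$. These are real and have $r_j>0$. The remaining, inner poles satisfy $0<|p_j|<1$.

Put $\alpha_-=1$ if $f(-1)>0$ and $\alpha_+=1$ if $f(1)<0$, and let each be zero otherwise. Since $f$ increases between its outer poles,

$$
b=k+\alpha_-+\alpha_+ . \tag{12}
$$

### C. Sign changes in the band

Let $s$ be the number of zeros of $\operatorname{Re}f$ on $\gamma$. We show that each outer pole lowers the available number of these zeros by two.

Equation (11) gives

$$
\frac{f(z)-f(w)}{z-w}=c_1+\sum_j\frac{r_j}{(z-p_j)(w-p_j)} .
$$

In the associated quadratic form, a real pole contributes one square with the sign of $r_j$. A conjugate pair contributes one positive and one negative square. The functions $1$ and $1/(z-p_j)$ are linearly independent on any $g$ points other than poles, because a nontrivial combination of them has at most $g-1$ zeros.

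Let $\nu$ be the number of real inner poles with $r_j>0$, plus the number of conjugate pairs. The Loewner matrix of step (iii) then has exactly $1+k+\nu$ positive eigenvalues. Hence

$$
\nu\le L-1-k . \tag{13}
$$

On $\gamma$ we have $2\operatorname{Re}f=f(z)+f(1/z)$. Expressed through $E=z+1/z$, this is

$$
R(E)=c_1E+\text{const}-\sum_j\frac{r_j(1-p_j^{-2})}{E-p_j-p_j^{-1}} . \tag{14}
$$

The factor $1-p_j^{-2}$ is positive at outer poles and negative at real inner poles. In a Loewner matrix of $R$, negative squares therefore come only from real inner poles with $r_j>0$ and from conjugate pairs. Such a matrix has at most $\nu$ negative eigenvalues.

Suppose $R$ crosses zero downward at $s_\downarrow$ points of the band. Its Loewner matrix at these points is diagonal, with negative entries. It follows that $s_\downarrow\le\nu$.

Upward and downward crossings alternate, and $R(\pm2)=2f(\pm1)$. This gives $s=2s_\downarrow+1-\alpha_--\alpha_+$. With Eq. (13) we obtain

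$$
s\le 2L-2k-1-\alpha_--\alpha_+ . \tag{15}
$$

### D. Number of localized states

The roots of Eq. (8) are the real critical points, with $|z|>1$, of

$$
U(z)=f(z)^2-2\chi\,(z+z^{-1}). \tag{16}
$$

The function $u=\operatorname{Im}U$ is harmonic in $\Omega$. It vanishes on the real axis away from the poles, and it equals $2\operatorname{Re}f\operatorname{Im}f$ on $\gamma$.

On the Riemann sphere, the closure of $\Omega$ is a topological disk. Since $U$ is rational, the nodal lines $u=0$ and the boundary of $\Omega$ form a finite planar graph. Let $F$ be the number of regions into which this graph divides $\Omega$. We bound $F$ from both sides.

*Lower bound.* Nodal lines enter $\Omega$ at the following boundary points.

- At least one enters at each of the $N_f$ real critical points.
- Exactly one enters at each of the $s$ simple zeros of $u$ on $\gamma$.
- Exactly one enters at each of the $k$ outer poles and at infinity, because these are double poles of $U$.

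The number $e$ of line ends on the boundary is thus at least $N_f+s+k+1$.

Euler's formula gives $F\ge1+(\text{edges})-(\text{vertices})$. The boundary cycle has as many edges as vertices. A nodal line of a harmonic function cannot end in the interior, so every interior vertex has degree at least two. The interior edges therefore outnumber the interior vertices by at least $e/2$, and

$$
F\ge1+\tfrac12(N_f+s+k+1). \tag{17}
$$

*Upper bound.* The zeros of $u$ divide $\gamma$ into $s+1$ arcs. At each of the $k+1$ double poles, the nodal line divides a small half neighborhood into two sectors. Each arc and each sector belongs to just one region.

Every region must have at least one of these arcs or sectors. Otherwise $u$ would be continuous on the closure of the region and zero on its boundary, so it would vanish identically by the maximum principle. Hence $F\le s+2k+3$.

This improves by one when $\alpha_-=0$. In that case $f<0$ on $(p,-1]$, where $p$ is the nearest pole to the left of $-1$, or $p=-\infty$ if there is none. On this interval

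$$
U'=2ff'-2\chi(1-z^{-2})<0,
$$

so no nodal line enters $\Omega$ from it. The arc of $\gamma$ that ends at $-1$ and the sector at $p$ that adjoins the interval then belong to the same region. In all cases, therefore,

$$
F\le s+2k+2+\alpha_- . \tag{18}
$$

Equations (17) and (18) give $N_f\le s+3k+1+2\alpha_-$. Inserting Eq. (15) and using Eq. (12), we find

$$
N_f\le2L+k+\alpha_--\alpha_+\le2L+b . \tag{19}
$$

Together with Eqs. (9) and (10), this proves Eq. (2) for the chain.

## III. CAYLEY TREE WITH A CLUSTER OF IMPURITIES

Consider now an infinite Cayley tree of connectivity $K$, in which each site has $K+1$ neighbors. The chain is the case $K=1$. The cluster may be any connected set of $L\ge2$ sites that contains all the impurities. We assume no symmetry of the cluster or of the state.

If a cluster site $n$ has $Z_n$ neighbors in the cluster, then $K+1-Z_n$ perfect branches are attached to it. Each branch can be mapped onto a half chain, as in Ref. [4]. Let $a_j$ be $K^{-(j-1)/2}$ times the sum of the amplitudes on the $K^{j-1}$ sites of its $j$th generation, and put $a_0=\phi_n/\sqrt K$. Then

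$$
a_{j+1}+a_{j-1}=\frac{E}{\sqrt K}\,a_j,\qquad j\ge1 .
$$

The sequence $a_j$ is square summable by the Cauchy–Schwarz inequality.

If $|E|\le2\sqrt K$, all the $a_j$ must vanish. Applying this to every subbranch shows that $\phi$ vanishes outside the cluster. The farthest-site argument of Sec. II A excludes such a state.

We may therefore write $E=\sqrt K(z+1/z)$ with real $|z|>1$. This energy lies outside the spectrum $[-2\sqrt K,2\sqrt K]$ of a branch, so the normalizable solution on the branch is determined uniquely by $\phi_n$. It equals $\phi_n(\sqrt Kz)^{-j}$ in generation $j$, and its total probability is $|\phi_n|^2/[K(z^2-1)]$.

Eliminating the branches and dividing the DNLSE by $\sqrt K$ gives Eqs. (3) and (4) again. The matrix $A$ now has hopping $1/\sqrt K$ and diagonal entries $\tilde\epsilon_n=\epsilon_n/\sqrt K$. The parameter $\chi$ is replaced by $\tilde\chi=\chi/\sqrt K$, and

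$$
B_n=\frac{Z_n-1}{K}. \tag{20}
$$

Since $1\le Z_n\le K+1$, we still have $0\le B\le1$. Equations (5)–(19) therefore hold unchanged, and *Eq. (2) holds for every cluster in every Cayley tree.*

As in the chain, an energy that is not dark carries one state. At a dark energy the tree can support a continuous family, for example when three identical strong impurities are neighbors of the nonlinear site. For this reason Eq. (2) is stated for energies.

## IV. CLUSTERS WITH THE MAXIMUM NUMBER OF STATES

### A. Cluster of arbitrary size and shape

Fix $K\ge1$, the cluster and its nonlinear site. Label the other sites $j=1,\dots,L-1$ in any order, and choose

$$
\tilde\epsilon_j=2j\lambda,\qquad \tilde\chi=\lambda^2,\qquad \tilde\epsilon_0=0\ \text{ or }\ -3, \tag{21}
$$

with $\lambda$ large. Let $h$ be the vector of hoppings from site $0$ to the other cluster sites, so that $|h|^2=Z_0/K\le2$. Writing $\psi=(1,\hat\psi)$, we have

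$$
\hat\psi=\hat M^{-1}h,\qquad f=z+\frac{B_0}{z}-\tilde\epsilon_0-h^T\hat\psi . \tag{22}
$$

Only one path joins $0$ to $j$. If its length is $\ell_j$, Cramer's rule gives

$$
\psi_j=K^{-\ell_j/2}\,\frac{\det M^{(j)}}{\det\hat M}. \tag{23}
$$

Here $M^{(j)}$ is $M$ with all sites of the path deleted, and an empty determinant equals $1$.

For real $|z|\ge1$, the eigenvalues of $\hat M$ are $z-2j\lambda+O(1)$. They are negative for $z\le-1$ and strictly increasing for $z>1$. Hence $\hat M$ is singular on this set at exactly $L-1$ points, $p_j=2j\lambda+O(1)$. We now find the sign of $\Phi-\lambda^2$ in four kinds of places.

(i) *At the points $p_j$.* The matrix $M^{(j)}(p_j)$ has diagonal entries of order $\lambda$ and bounded off-diagonal entries, so it is invertible. By Eq. (23), $\psi$ has a pole at $p_j$, and by Eq. (7) so does $f$. Thus $\Phi\to+\infty$ on the left of $p_j$ and $\Phi\to-\infty$ on the right.

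(ii) *At the points $q_j=(2j+1)\lambda$, $0\le j\le L-1$.* Here $\hat M^{-1}=O(1/\lambda)$. It follows that $f=q_j+O(1)$ and $f'=1+O(\lambda^{-2})$, so $\Phi(q_j)<\lambda^2$.

(iii) *Between $p_j$ and $q_j$, $j\ge1$.* The function $f$ rises from $-\infty$ to $q_j+O(1)$, so $f(w_j)=\lambda$ at some point $w_j$ of this interval. Since $w_j\ge2\lambda-O(1)$, Eq. (22) gives $h^T\hat\psi\ge\lambda-O(1)$ there. By Eq. (7) and the Cauchy–Schwarz inequality,

$$
\Phi(w_j)\ge\lambda|\psi|^2\ge\tfrac12\lambda\,[\lambda-O(1)]^2>\lambda^2 .
$$

(iv) *At the band edges and at infinity.* Equation (22) gives

$$
f(\pm1)=\pm(1+B_0)-\tilde\epsilon_0+O(1/\lambda).
$$

By Eq. (23), no component of $\psi(\pm1)$ vanishes. Since $B_n=0$ at an end site of the cluster,

$$
f'(\pm1)=\sum_n(1-B_n)\psi_n^2>0 .
$$

As $f(1)>0$, we find $\Phi\to+\infty$ for $z\to1^+$. Also $\Phi\to\pm\infty$ for $z\to\pm\infty$.

These signs force a root in each of $(1,q_0)$ and $(q_0,p_1)$. For each $j=1,\dots,L-1$, they also force a root in each of

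$$
(p_j,w_j),\qquad(w_j,q_j),\qquad(q_j,p_{j+1}),
$$

where $p_L=\infty$. This makes $3L-1$ roots above the band.

If $\tilde\epsilon_0=-3$, then $f(-1)>0$. In that case $\Phi$ runs continuously from $-\infty$ to $+\infty$ on $(-\infty,-1)$, which gives one more root.

The two totals equal $2L+m$ for $m=L-1$ and $m=L$, respectively. Equations (10) and (19) then force $n_d=0$, so each energy carries exactly one state. The sign changes persist under small changes of the impurity strengths.

We conclude that *for every $K\ge1$, every cluster of $L\ge2$ sites and every position of the nonlinear site,*

$$
\max\mathcal N=\begin{cases}3L-1, & \epsilon_0=0,\\[2pt] 3L, & \epsilon_0\ \text{arbitrary},\end{cases} \tag{24}
$$

*and each maximum is attained on an open set of the corresponding parameters.*

### B. One linear impurity next to the nonlinear impurity

The impurity pairs of Ref. [9] have $L=2$, $\epsilon_0=0$ and a site energy $\epsilon$ on a neighbor of the nonlinear site. They have no dark energies, since $\phi_0=0$ in Eq. (4) forces $\phi_1=0$.

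With $\zeta=\sqrt Kz$, the energy is $E=\zeta+K/\zeta$ and the amplitude ratio is $\phi_1/\phi_0=1/(\zeta-\epsilon)$. All SL states are given by the real roots of

$$
\chi=\frac{\zeta^2}{\zeta^2-K}\left(\zeta-\frac1{\zeta-\epsilon}\right)\left(1+\frac1{(\zeta-\epsilon)^2}\right),\qquad|\zeta|>\sqrt K . \tag{25}
$$

By Eq. (24), *the maximum number of SL states is five for every $K$.*

As an example, take $\epsilon=10$ and $1\le K\le4$. The right side of Eq. (25) is below $7$ at $\zeta=5$, above $42$ at $\zeta=10.5$, and below $15$ at $\zeta=12$. It tends to $+\infty$ at the upper band edge, on the left of $\zeta=10$, and as $\zeta\to+\infty$. It tends to $-\infty$ on the right of $\zeta=10$. There are thus exactly five states for $15\le\chi\le42$.

The counts in Ref. [9] include symmetric and antisymmetric solutions. These were obtained by fixing the amplitude ratio at $\pm1$ and varying only the decay factor. Such a profile solves the DNLSE only if $\zeta=\epsilon\pm1$, which by Eq. (25) happens only on curves in the $(\epsilon,\chi)$ plane. Off these curves, every SL state is asymmetric. The value five for the chain is therefore correct, although its division into types is not, and the value seven for the tree must be replaced by five.

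### C. Two distant linear impurities

If the $m$ linear impurities and a separate nonlinear site fill a connected cluster, the maximum in Eq. (24) is $3m+2$. We finally show that separated impurities can exceed this number, so $L$ cannot be replaced by $m+1$ in Eq. (2).

In the chain, place linear impurities of strengths $V_1$ and $V_2$ at the sites $-d_1$ and $d_2$. Put $D=z-1/z$ and $y_i=z^{-2d_i}$. A perfect half chain on the sites $n\ge1$ has Green's function elements $G_{1,d}=z^{-d}$ and $G_{d,d}=(1-z^{-2d})/D$. Dyson's equation on each side then gives

$$
f=D\left[1-\sum_{i=1}^2\frac{V_iy_i}{D-V_i+V_iy_i}\right]. \tag{26}
$$

Choose

$$
V_1=\frac1\Lambda,\qquad V_2=\frac{20}\Lambda,\qquad d_1=\lfloor\Lambda l\rfloor,\qquad d_2=\left\lfloor\Lambda\left(l+\ln\tfrac43\right)\right\rfloor,
$$

and use the variable $x=\Lambda D>0$. As $\Lambda\to\infty$, we have $y_1\to e^{-lx}$ and $y_2\to(3/4)^xe^{-lx}$. The function $\Lambda f$ then tends to a limit $H(x)$, together with its derivative, away from the poles.

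Since $\Phi=(E/D)f\,df/dD$, it follows that $\Phi\to2HH'/x$. At fixed $x\ne1,20$ and large $l$, Eq. (26) gives

$$
\frac{2HH'}{x}=2+2lxe^{-lx}\left[S(x)+O(1/l)\right],\qquad
S(x)=\frac1{x-1}+\frac{20\,(3/4)^x}{x-20}. \tag{27}
$$

At $x=\frac12,\,2,\,4,\,14,\,19,\,21$, the signs of $S$ are $-,+,-,+,-,+$.

First fix $l$ large. Next choose $\chi>2$ below the values of $2HH'/x$ at $x=2$, $14$ and $21$. Since $2HH'/x\to2$ as $x\to\infty$, this function is below $\chi$ at some $X>21$. Finally take $\Lambda$ large.

The two denominators in Eq. (26) change sign in $\frac12<x<2$ and $19<x<21$, respectively. This gives poles $x_1$ and $x_2$. There are no others with $x>0$, because a half chain with one impurity has at most one bound state. At the band edge,

$$
f(1)=\sum_i\frac{V_i}{V_id_i-1}>0,\qquad f'(1)=\sum_i\frac1{(V_id_i-1)^2}>0,
$$

so $\Phi\to+\infty$ there. The signs of $\Phi-\chi$ are therefore as follows.

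| Interval | Points | Signs | Roots forced |
|---|---|---|---|
| $(0,x_1)$ | $0^+,\ \frac12,\ x_1^-$ | $+,-,+$ | 2 |
| $(x_1,x_2)$ | $x_1^+,\ 2,\ 4,\ 14,\ 19,\ x_2^-$ | $-,+,-,+,-,+$ | 5 |
| $(x_2,\infty)$ | $x_2^+,\ 21,\ X,\ \infty$ | $-,+,-,+$ | 3 |

One nonlinear impurity and two distant linear impurities can thus bind at least ten SL states. On three consecutive sites, the maximum is eight.

## V. SUMMARY

We have counted the SL states due to one cubic nonlinear impurity and an arbitrary finite set of linear impurities, in the chain and in the Cayley tree.

First, for a connected cluster of $L\ge2$ sites containing all the impurities, the number of SL energies exceeds the number of linear bound states by at most $2L$.

Second, the exact maximum is $3L-1$, or $3L$ if the nonlinear site may also have a linear site energy. It is independent of the connectivity, the shape of the cluster and the position of the nonlinear site. For an adjacent linear and nonlinear pair it is five in both lattices.

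Third, separating the impurities can increase the number of states, from a maximum of eight to at least ten for two linear impurities. Equation (2) remains valid for such dilute arrangements, but we do not claim that it is sharp when $m<L-1$. The maximum at fixed $m$ over all separations remains open, as does the corresponding problem for several nonlinear impurities.
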